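\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\diam}{diam}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }

\begin{document}

\title[Three sets with nondecreasing diameter]
{A short proof of the Bernstein--Grynkiewicz--Yerger theorem
on three sets with nondecreasing diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein, Grynkiewicz and Yerger determined the least $N$ such that every
$2$-coloring of $[1,N]$ contains three monochromatic $m$-sets, each to the
left of the next, with nondecreasing diameters. We give a much shorter,
self-contained proof for all $m\ge2$. We also show that the exceptional value
at $m=5$ comes from a second infinite family of colorings.
\end{abstract}

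\maketitle

\section{Introduction}

All intervals are intervals of integers. For finite sets of integers, put
$\diam X=\max X-\min X$, and write $X<Y$ if $\max X<\min Y$. Let $f(m,m,m;2)$
be the least $N$ such that every $2$-coloring of $[1,N]$ has monochromatic
$m$-sets $B_1<B_2<B_3$, not necessarily of the same color, with
$\diam B_1\le\diam B_2\le\diam B_3$.

Bialostocki, Erd\H os and Lefmann \cite{BEL} introduced the problem. They
showed that the answer for two sets is $5m-3$, and that
$8m-4\le f(m,m,m;2)\le10m-6$. The exact value was found in \cite{BGY}.

\begin{theorem}[Bernstein, Grynkiewicz and Yerger]
For every $m\ge2$,
\[
f(m,m,m;2)=8m-5+\Big\lfloor\frac{2m-2}{3}\Big\rfloor+\delta,
\]
where $\delta=1$ if $m\in\{2,5\}$ and $\delta=0$ otherwise.
\end{theorem}

The only earlier proof known to us is the original one, which fills a
seventeen-page paper. It first classifies the colorings of an interval of
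$3m-2$ points into three types, described by four parameters. It then argues
in seven steps, five of which split into further cases.

\subsection*{What is new}
Our contribution is a short proof of the whole theorem, using no outside
results and no machine computation. The savings come from three sources.
\begin{itemize}
\item One elementary observation (Lemma~\ref{ends}), applied on both sides of
a well-chosen point, replaces the classification.
\item A splitting lemma (Lemma~\ref{split}) deals with the situations in which
one color dominates on the right.
\item When both colors are frequent on the right, we first rule out a middle
set of diameter exactly $2m-2$. This quickly forces the rest of the structure.
\end{itemize}
We also verify the lower-bound colorings, which are only listed in \cite{BGY},
and extend the one for $m=5$ to an infinite family.

Several ideas are taken from \cite{BGY}. These are reserving the first $2m-1$
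points, the extremal choice of $B$ below, the division into two cases, and the
final use of a set that reaches across $\max B$. Our Lemma~\ref{left} is a
weaker substitute for their Lemmas 2.1 and 2.2, and is proved here from
scratch.

\subsection*{Notation}
Put $n=m-1\ge1$ and $K=\floor{2n/3}+1+\delta$. The theorem says that
$f(m,m,m;2)=8n+2+K$. We have $K=2$ for $n=2$, and
\begin{equation}\label{Kmax}
K=\max\{\floor{2n/3}+1,\ \floor{n/2}+2\}\qquad\text{for }n\ne2.
\end{equation}
Indeed, the two terms are the ceilings of $(2n+1)/3$ and $(n+3)/2$. The first
is at least the second for $n\ge7$, and for $n=1,3,4,5,6$ both sides of
\eqref{Kmax} equal $2,3,4,4,5$. In particular,
\begin{equation}\label{K}
K\ge2,\qquad 3K\ge2n+1,\qquad 2K\ge n+2,\qquad
\text{and}\quad 2K\ge n+3\ \text{ if }n\ne2.
\end{equation}

\section{Spans}

We call the points of the two colors \emph{zeros} and \emph{ones}, and write
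colorings as words. A \emph{span} is an interval whose endpoints have the same
color and which contains more than $n$ points of that color. The spans are
exactly the intervals $[\min X,\max X]$ with $X$ a monochromatic $m$-set. So
we are looking for a \emph{solution}: three spans $P<Q<S$ with
$\diam P\le\diam Q\le\diam S$.

A \emph{run} is a monochromatic interval, not necessarily maximal. A
\emph{solid} is a run of $n+1$ points. The \emph{holes} of a set $X$ are the
points of $[\min X,\max X]\setminus X$. An interval is \emph{mixed} if each
color occurs in it more than $n$ times. We use the following facts without
comment.
\begin{itemize}
\item Any $2n+1$ consecutive points contain a span.
\item A run of $t$ points contains spans of all diameters from $n$ to $t-1$.
\item A monochromatic set with more than $n$ points and at most $h$ holes gives
a span of diameter at most $n+h$, by taking its first $n+1$ points.
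\item Two disjoint solids followed by any span form a solution.
\end{itemize}

\begin{lemma}\label{ends}
Let $\ell\ge n$ and $s\ge1$. Let $I$ be an interval of $\ell+s$ points that
contains no span of diameter at least $\ell$.
\begin{enumerate}
\item[(a)] A color occurring more than $n$ times in $I$ is confined to $\ell$
consecutive points of $I$.
\item[(b)] If $I$ is mixed, then its first $s$ points have one color and its
last $s$ points have the other.
\item[(c)] If $s>n$, then $I$ is mixed.
\end{enumerate}
\end{lemma}

\begin{proof}
The first and last occurrences of such a color bound a span, which gives (a).
If $I$ is mixed, then by (a) the color of the first point is absent from the
last $s$ points, and symmetrically. This gives (b). By (a), each color occurs
at most $\ell$ times, hence at least $s$ times. This gives (c).
\end{proof}

\begin{lemma}\label{split}
Let $d\ge n$, and let $x_1<\dots<x_T$ be a monochromatic set with $h$ holes.
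If
\[
T\ge2d+2\qquad\text{and}\qquad T\ge d+h+n+2,
\]
then $[x_1,x_T]$ contains spans $P<Q$ with $d\le\diam P\le\diam Q$.
\end{lemma}

\begin{proof}
Take the least $j\ge n+1$ with $x_j-x_1\ge d$, and note that $j\le d+1$. Then
take the largest $i\le j-n$ with $x_j-x_i\ge d$. Both $P=[x_i,x_j]$ and
$Q=[x_{j+1},x_T]$ are spans, and $\diam Q\ge T-j-1$.

If $i=j-n$, then $\diam P\le n+h\le T-d-2\le T-j-1$. Otherwise the choices of
$i$ and $j$ give $x_j-x_{i+1}\le d-1$ and $x_{j-1}-x_1\le d-1$. The latter
difference is a sum of $j-2$ positive gaps, one of which is $x_{i+1}-x_i$.
Hence $x_{i+1}-x_i\le d-j+2$, and $\diam P\le2d+1-j\le T-j-1$.
\end{proof}

\section{The upper bound}

Let $M=6n+1+K$, so that $[-2n,M]$ has $8n+2+K$ points. Suppose that some
coloring of this interval has no solution. Since $[-2n,0]$ contains a span of
diameter at most $2n$,
\begin{equation}\label{star}
\text{if $P<Q$ are spans in $[1,M]$ and $\diam P\ge2n$, then
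$\diam Q<\diam P$.}
\end{equation}

The interval $[1,3n+1]$ contains a span of diameter at least $2n$. Otherwise,
by Lemma~\ref{ends}, it would contain two disjoint solids, and these would be
followed by a span in $[3n+2,M]$. Among all such spans choose $B=[a,b]$ with
$b$ least, and then with $a$ largest. We may assume that $a$ and $b$ are ones.
Write
\[
b=2n+1+e,\qquad \diam B=2n+\alpha,\qquad d=2n-\alpha,
\qquad\text{where }0\le\alpha\le e\le n.
\]
By the choice of $b$ and by \eqref{star},
\begin{align*}
L&=[1,b-1]&&\text{has $2n+e$ points and no span of diameter at least $2n$,}\\
R&=[b+1,M]&&\text{has $4n+K-e$ points and no span of diameter at least
$2n+\alpha$.}
\end{align*}
If $e$ and $\alpha$ are small, this strongly restricts $R$. If they are large,
the next lemma compensates by providing a short span to the left of $R$.

\begin{lemma}\label{left}
\textup{(a)} The interval $[1,b]$ contains a span of diameter at most
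$2n-e/2$. If $L$ is not mixed, it contains one of diameter at most $2n-e$.

\textup{(b)} Suppose that $\alpha\ge K$, or that $\alpha\ge1$ and $L$ is
mixed. Then the set $D$ of zeros in $B$ has exactly $n+\alpha$ points and at
most $n-\alpha$ holes. If $L$ is not mixed, then $D$ has at most $n-e$ holes.
If $L$ is mixed, then $L=1^eH0^e$ for some word $H$, and $D$ contains all zeros
of $L$.
\end{lemma}

\begin{proof}
(a) If $e=0$, take $B$. Otherwise apply Lemma~\ref{ends} to $L$. If $L$ is not
mixed, then one color has at least $n+e$ points within $2n$ consecutive
points, so it has at most $n-e$ holes. If $L$ is mixed, then the holes of both
colors lie among the middle $2n-e$ points, so one color has at most $n-e/2$
holes.

(b) If $L$ is mixed, then $b-1$ is a zero by Lemma~\ref{ends}(a), because $a$
is a one and $b-1-a\ge2n$. Hence $L=1^eH0^e$. As $a=e+1-\alpha\le e$, all zeros
of $L$ then lie in $B$.

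Suppose that $B$ contains more than $n+1$ ones. Since $B$ cannot be shortened,
the disjoint intervals $[a+1,a+\alpha]$ and $[b-\alpha,b-1]$ consist of zeros.
As $2K>n$, either hypothesis now gives $|D|>n$. So $[a+1,b-1]$ is a span in
$L$. It has at least $n+1$ zeros and at least $n$ ones, so its diameter is at
least $2n$, a contradiction.

Thus $B$ has exactly $n+1$ ones, and $|D|=n+\alpha$. By Lemma~\ref{ends}(a),
$D$ has at most $n-\alpha$ holes. If $L$ is not mixed, then $0$ is its frequent
color, and the bound $n-e$ was shown in (a).
\end{proof}

Whenever Lemma~\ref{left}(b) applies, let $A\subseteq L$ be the span given by
the first $n+1$ points of $D$. Then
\begin{equation}\label{A}
\diam A\le d,\qquad\text{and}\qquad
\diam A\le2n-e\ \text{ if $L$ is not mixed.}
\end{equation}

\subsection*{Case 1: $R$ is not mixed}

Let the frequent color of $R$ have $T$ points and $h$ holes there. Then
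$T\ge3n+K-e\ge2n+K$, while $T+h\le2n+\alpha$ by Lemma~\ref{ends}(a). So
$\alpha\ge K+h$, and $A$ exists. By \eqref{K},
\[
d+h+n+2\le3n+2-K\le2n+K\le T.
\]
If $T\ge2d+2$, then Lemma~\ref{split} completes $A$ to a solution. Therefore
\[
2n+K\le3n+K-e\le T\le2d+1\le4n+1-2K-2h\le2n+K,
\]
and equality holds throughout: $e=n$, $h=0$, $\alpha=K$ and $3K=2n+1$. In
particular $n\ne2$, so $2K\ge n+3$, and it follows that $5\le K<n$.

Thus $R$ begins with $\lambda$ points of the rare color, where
$0\le\lambda\le n$, followed by a run $J$ of $2n+K=2d+1$ points. As $J$
contains two disjoint spans of diameter $n+1$, no span of diameter at most
$n+1$ precedes it. So $L$ is mixed, by \eqref{A}. By Lemma~\ref{left}(b), the
word on $[1,b]$ is $1^nH0^n1$, where $H$ contains exactly $K$ zeros.

Suppose that $J$ consists of ones. If $\lambda\ge1$, then it is preceded by the
span $0^n10$, which has diameter $n+1$. If $\lambda=0$, then $\{b\}\cup J$ is a
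run of $2d+2$ points, and its two halves complete $A$ to a solution.

So $J$ consists of zeros. Put $t=\max\{K,\lambda+1\}$, so that $b+t\in J$. The
ones of $L$ give a span in $[1,2n]$ of diameter at most $n+K$. It is followed
by the span $[2n+1,b+t]$, of diameter $n+t\ge n+K$. The rest of $J$ has
diameter
\[
2n+K+\lambda-t-1=(n+t)+(n-2)-|K-\lambda-1|\ \ge\ n+t,
\]
since $5\le K<n$ and $0\le\lambda\le n$. These three spans form a solution.

\subsection*{Case 2: $R$ is mixed}

By Lemma~\ref{ends}, $R$ begins and ends with runs of opposite colors, each
with
\[
s=2n+K-e-\alpha\ \ge\ n+K-\alpha
\]
points. Let $z$ be the first point of $R$ that has the color of $M$. Then $R$
consists of the \emph{initial run} $[b+1,z-1]$, with $r\ge s$ points, followed
by the span $C=[z,M]$. The initial run cannot contain two disjoint solids, so
$r\le2n+1$ and
\begin{equation}\label{C}
\diam C=4n+K-e-1-r\ \ge\ 2n+K-e-2.
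\end{equation}

\step{Step 1: No span in $[1,z-1]$ has diameter exactly $2n$.}
Otherwise $\diam C<2n$ by \eqref{star}, so $r\ge2n+K-e$. Let $p$ be the least
diameter of a span in $[1,b]$. If $p\le\min\{r-1,\diam C\}$, then this span, a
span of diameter $p$ in the initial run, and $C$ form a solution. By \eqref{C},
it is enough that $p\le2n+K-e-2$. Lemma~\ref{left}(a) gives this if $L$ is not
mixed. It also gives this if $n\ne2$, since then $\floor{e/2}\le K-2$ by
\eqref{Kmax}.

It remains to treat $n=2$ with $L$ mixed. Then $e=2$, and $L$ has three points
of each color and the form $cc{*}{*}\bar c\bar c$. So $[1,4]$ contains a span
and $p\le3$. As $r\ge4$ and $\diam C=7-r$, we are done unless $r=5$, when the
initial run is $[8,12]$. If $5$ and $8$ have the same color, then $[5,8]$ and
$[9,12]$ complete a solution. If not, then one of $[5,7]$ and $[7,9]$ is a
solid, and it is followed by the solid $[10,12]$ and by $C$.

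\step{Step 2: Lemma~\ref{left}(b) applies, and the initial run consists of
ones.}
Step~1 gives $\alpha\ge1$. If $L$ is not mixed and $\alpha<K$, then $s>2n-e$,
so the span from Lemma~\ref{left}(a) and the two runs of $s$ points at the ends
of $R$ form a solution. Hence Lemma~\ref{left}(b) applies.

The interval $[b-2n+1,b]\subseteq B\setminus\{a\}$ has at most $n$ ones, so it
contains at least $n$ points of $D$. Let $w$ be the first of them. We have
$\min D\le b-n-\alpha$, and consecutive points of $D$ differ by at most
$n-\alpha+1$. Hence $w\le b-n-\alpha+1$, and
\[
b<w+2n\le b+n-\alpha+1\le b+s.
\]
So $w+2n$ lies in the initial run. If it were a zero, then $[w,w+2n]$ would be
a span, contrary to Step~1.

\medskip
Thus $z$ is the first zero after $D$. The points strictly between $\max D$ and
$z$ form a run $J$ of ones, and $J\supseteq[b,z-1]$.

\step{Step 3: $|J|\le2n-e$.}
Suppose not. If $L$ is not mixed, then $A$, a span of diameter $2n-e$ in $J$,
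and $C$ form a solution, by \eqref{A} and \eqref{C}.

If $L$ is mixed, then $L=1^eH0^e$. So $J$ starts at $b$ and contains
$[b,4n+1]$. Let $v\le2n$ be the last one in $L$. The run of zeros between $v$
and $b$ has at most $n$ points, because it is followed by the solid $[b,b+n]$
and by $C$. Hence $v+2n\in J$, and $[v,v+2n]$ contains at most $n$ zeros. It is
therefore a span, contrary to Step~1.

\medskip
Now $s<|J|\le2n-e$, so $\alpha>K$. In particular $n>2$, and \eqref{K} gives
\begin{equation}\label{slack}
e\ge\alpha\ge K+1,\qquad 2K\ge n+3,\qquad 2d+3\le2n+K.
\end{equation}

\step{Step 4: $R$ has at least $n+2$ zeros.}
Otherwise it has exactly $n+1$, and $[b,M]$ has $T=3n+K-e\ge2n+K$ ones. They
lie among the $2n+\alpha+1$ points of $[b,M-s]$, so they have
$h\le\alpha+1-K$ holes. By \eqref{slack}, we have $2d+2\le T$ and
$d+h+n+2\le3n+3-K\le T$. So Lemma~\ref{split} completes $A$ to a solution.

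\step{Step 5: The next zero $z'$ after $z$ satisfies $z'>b+d+3$.}
By Step~4, $[z',M]$ is a span. Take the largest $u\in D$ such that $P=[u,z]$ is
a span of diameter at least $2n$. Such a $u$ exists, because
$z-\min D>s+n+\alpha>2n$.

If $P$ has exactly $n+1$ zeros, then $\diam P\le n+(n-\alpha)+|J|=d+|J|$.
Otherwise the next point $u'$ of $D$ also starts a span $[u',z]$, whose
diameter is less than $2n$. Then $\diam P\le(2n-1)+(n-\alpha+1)=d+n$. In both
cases $\diam P\le d+2n-e$. By \eqref{star} and \eqref{slack},
\[
z'>M-(d+2n-e)=b+2n+K-d\ \ge\ b+d+3.
\]

\step{Conclusion.}
Put $t=\max\{d,\,2n-e+1\}$, so that $n+1\le t\le d+1$. Steps 3 and 5 give
$z<b+t<z'$. Thus $[b,b+t]$ is a span whose only zero is $z$. It follows $A$,
and $t\ge\diam A$, so $I=[b+t+1,M]$ contains no span of diameter at least $t$.
By \eqref{slack},
\[
|I|-t=4n+K-e-2t\ \ge\ \min\{3n+K-2d,\ K+e-2\}\ \ge\ n+2.
\]
By Lemma~\ref{ends}, $I$ begins and ends with disjoint runs of $n+2$ points.
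These are spans of diameter $n+1$. The ones of $[b,b+t]$ have a single hole, so
they give a span of diameter at most $n+1$ preceding both. This is a solution,
and the upper bound is proved.\qed

\section{The lower bound}

We need a word of length $8n+1+K$ with no solution. In each word below we
suppose that $P<Q<S$ is a solution and derive a contradiction.

For $n=1$ take the word $10101101110$ of \cite{BGY}, on $[1,11]$. Here $P$ ends
at $3$ or later, and $S$ starts at $9$ or earlier. So $Q$ is one of $[5,6]$,
$[4,7]$, $[5,8]$ and $[6,8]$. The first is shorter than every span before it.
Each of the others is longer than every span after it.

For $n\ge2$ put $k=\floor{2n/3}$ and $g=\floor{n/2}$, and consider
\begin{align*}
W_1&=0\,1^n0^n\ \ 1^n0^k1^{n-k}0^n\ \ 1^{2n+1+k}0^n &&(n\ge2),\\
W_2&=0\,1^n0^n\ \ 1^n0^{2n}\ \ 1^n0^g1^{n+1+g}0^{n+1-g} &&(n\ge3).
\end{align*}
The word $W_1$, and the case $n=4$ of $W_2$, are from \cite{BGY}. The lengths
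are $8n+2+k$ and $8n+3+g$, corresponding to the two terms in \eqref{Kmax}. So
it suffices to show that neither word has a solution. Note that a span which is
not a run contains a whole maximal run of the opposite color. If that run has
$j$ points, then the span has diameter at least $n+j$.

Number the positions from $-2n$. The first $2n$ points contain no span, so
$\min Q\ge1$. Suppose that $Q\subseteq[1,3n]$. There each color is confined to
$2n$ consecutive points, so $\diam Q<2n$. Also $\min Q\le n+k$ in $W_1$, and
$\min Q\le2n$ in $W_2$. So $P$ lies in a prefix of $01^n0^n1^n0^n$, and
$\diam P\ge2n$, a contradiction. Hence $\max Q>3n$.

\step{The word $W_1$.}
At most $n$ zeros follow $Q$. So $S$ lies in the run $J=1^{2n+1+k}$, and $Q$
ends in $J$.
\begin{itemize}
\item If $Q$ starts in $[1,n]$, then $\diam Q\ge2n+k>\diam S$.
\item If $Q$ starts in the run $1^{n-k}$, then it uses at least $k+1$ points of
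$J$, so $\diam Q\ge2n>\diam S$.
\item If $Q\subseteq J$, then $P$ is not a run, since $J$ cannot hold three
disjoint spans. So $\diam P\ge n+\min\{k,n-k\}=2n-k$. Then
$2n+1+k=|J|\ge2(2n-k+1)$, contrary to $3k\le2n$.
\end{itemize}

\step{The word $W_2$.}
If $\max Q\le4n$, then $Q$ starts in $[1,n]$ and $\diam Q\ge3n$. But
\[
\diam S\le\max\{2n+2g-1,\ 2n+g+1\}<3n,
\]
because $2g\le n$ and $g\le n-2$. So $\max Q>4n$. Then at most $n$ zeros follow
$Q$, and $S$ lies in the run $J=1^{n+1+g}$. If $Q$ ends in the run $0^g$, then
$\diam Q\ge2n>\diam S$. Otherwise $Q$ ends in $J$. Since $J$ cannot hold two
disjoint spans, $Q$ then contains $0^g$, and $\diam Q\ge n+g>\diam S$.

\medskip
This completes the proof of the theorem.\qed

\end{document}
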